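\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newcommand{\F}{{\mathbb F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PAut}{\mathrm{PAut}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[Two-transitive MDS codes]{A short proof of the length bound for MDS codes with a two-transitive permutation group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be an $[n,k]_q$ MDS code with $2\le k\le n-2$ whose permutation automorphism group is $2$-transitive. We show that $n$ divides $q$ unless $(n,k)=(6,3)$. This contains the theorem of Deng, Feng and Vasil'ev that $n\le q+1$ when $4\le k\le q-3$. The proof combines elementary counting with a 1960 theorem of Feit on permutation groups. It does not use the classification of finite simple groups, modular representation theory or a computer.
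\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$. An $[n,k]_q$ code, that is, a subspace of $\F_q^n$ of dimension $k$, is \textit{maximum distance separable} (MDS) if each of its nonzero words has at most $k-1$ zero coordinates. It is \textit{nontrivial} if $2\le k\le n-2$. The central question on these codes goes back to Bush \cite{Bush} and Segre \cite{Segre}.

\begin{conjecture}\label{conj:MDS}
The length of a nontrivial $[n,k]_q$ MDS code is at most $q+2$ if $q$ is even and $k\in\{3,q-1\}$, and at most $q+1$ otherwise.
\end{conjecture}

Ball \cite{Ball} settled the conjecture over prime fields. A very recent preprint of Chen, Huang, Wu and Zhang \cite{CHWZ} gives a proof for all $q$, following proofs for $p=2$ and for $p\ge5$ which are cited there. That argument assumes no symmetry. It constructs a Koszul homology class from Laurent coefficients, and then treats the characteristics $2$ and $3$ by further work with exterior forms and Pfaffians. We make no use of it.

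The coordinate permutations preserving a code $C$ form its \textit{permutation group} $\PAut(C)$. Deng, Feng and Vasil'ev \cite{DFV} proved the conjecture for $4\le k\le q-3$ when this group is $2$-transitive. They start from the list of $2$-transitive groups, which depends on the classification of finite simple groups, and from Mortimer's results \cite{Mortimer} on the permutation modules of these groups. They then exclude seven groups by computer, and treat six infinite families one at a time using the known submodule structure of each. Here are two of the examples that they record.

\begin{example}\label{ex:codes}
\text{ }
\begin{enumerate}
\item Evaluating the polynomials over $\F_q$ of degree less than $k$ on a subfield $\F_r$, where $k\le r$, gives an $[r,k]_q$ MDS code invariant under $\mathrm{AGL}_1(r)$.
\item The hexacode, written as an extended quadratic residue code, is a $[6,3]_4$ MDS code invariant under $\mathrm{PSL}_2(5)$.
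\end{enumerate}
\end{example}

The purpose of this paper is to give a short proof of the following theorem. By Example~\ref{ex:codes}, both of its alternatives occur.

\begin{theorem}\label{thm:main}
Let $C$ be a nontrivial $[n,k]_q$ MDS code such that $\PAut(C)$ is $2$-transitive. Then either $n$ divides $q$, or $(n,k)=(6,3)$.
\end{theorem}

\begin{corollary}[{\cite[Theorem~1.3]{DFV}}]\label{cor:DFV}
An $[n,k]_q$ MDS code with $4\le k\le q-3$ and a $2$-transitive permutation group satisfies $n\le q+1$.
\end{corollary}
\begin{proof}
If $n\ge q+2$, then $4\le k\le n-5$. Theorem~\ref{thm:main} now gives $n\mid q$, which is absurd.
\end{proof}

Our starting point is that a nonidentity element of $\PAut(C)$ fixes at most two coordinates. Luo, Cao, Li and Li \cite[Lemma~3.1]{LCLL} proved this for multipliers of cyclic MDS codes, and a more general bound that allows monomial automorphisms appears in \cite{LRC}; we include a proof of the form we need. This bound lets us replace the list of $2$-transitive groups by a theorem of Feit \cite{Feit}. Two counts then finish the proof, and the group never has to be identified.

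Section~\ref{sec:prelim} contains the notation, two easy lemmas and the statement of Feit's theorem. In Section~\ref{sec:reduction} we bound the number of fixed points and settle the affine case. Section~\ref{sec:nonaffine} deals with all the other groups at once, and Section~\ref{sec:concluding} has some closing remarks.

\section{Preliminaries}\label{sec:prelim}

We view a word as a function on a finite set $X$ of coordinates, and write $\one$ for the constant function $1$. A permutation $g$ of $X$ acts on words by $c^g(x)=c(x^{g^{-1}})$. A code of dimension $m\ge1$ over any field is MDS exactly when
\begin{equation}\label{eq:MDS}
\text{any values on any $m$ coordinates are taken by a unique codeword.}
\end{equation}
This says that the maximal minors of a generator matrix are nonzero. It is therefore preserved when we extend the field, and when we delete coordinates, provided that at least $m$ remain. The dual of a nontrivial $[n,k]_q$ MDS code is an $[n,n-k]_q$ MDS code \cite[Chapter~11]{MS}, and it has the same permutation group. The following bound is classical.

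\begin{lemma}\label{lem:bound}
An $[n,k]_q$ MDS code with $2\le k\le n/2$ has $n\le 2q-2$.
\end{lemma}
\begin{proof}
The codewords vanishing on $k-2$ chosen coordinates form a space of dimension $2$. Each of the other $n-k+2$ coordinates vanishes on one of its $q+1$ subspaces of dimension $1$, and no two vanish on the same one by \eqref{eq:MDS}. Hence $n/2+2\le n-k+2\le q+1$.
\end{proof}

Let $\F$ be the algebraic closure of $\F_q$. Suppose that $L\le\sym(X)$ preserves a code $U\le\F^X$. For a \textit{linear character} of $L$, that is, a homomorphism $\lambda:L\to\F^\times$, put
\[
U_\lambda=\{c\in U: c^g=\lambda(g)c\text{ for all }g\in L\}.
\]
When $\lambda$ is trivial, we denote this eigenspace by $U^L$. The next lemma is a version of the equidistribution condition for full spark harmonic frames in \cite{ACM}.

\begin{lemma}\label{lem:eigen}
Suppose that $U$ is MDS of dimension $m$ and that all orbits of $L$ on $X$ have size $|L|$. Then $\dim U_\lambda\le\lceil m/|L|\rceil$. If $p\nmid|L|$, then also $\dim U_\lambda\ge\lfloor m/|L|\rfloor$.
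\end{lemma}
\begin{proof}
If $Y$ is a union of $t$ orbits, then $(\F^Y)_\lambda$ has dimension $t$, since an element of it is given by one arbitrary value on each orbit. By \eqref{eq:MDS}, the restriction map $U\to\F^Y$ is injective for $t=\lceil m/|L|\rceil$, which gives the upper bound. For $t=\lfloor m/|L|\rfloor$ it is surjective. If $p\nmid|L|$, it then maps $U_\lambda$ onto $(\F^Y)_\lambda$ by Maschke's theorem.
\end{proof}

Besides basic facts on groups of prime power order, we need two theorems on finite permutation groups. The first is Frobenius' theorem \cite[Chapter~7]{Isaacs}: a transitive group in which only the identity fixes two points has a regular normal subgroup. The second is the following.

\begin{theorem}[Feit {\cite[Theorem~1]{Feit}}]\label{thm:Feit}
Let $G$ be a $2$-transitive group of degree $n$ in which only the identity fixes three points, and suppose that $G$ has no normal subgroup of order $n$. Then $n-1$ is a power of a prime $\ell$. If moreover the Sylow $\ell$-subgroups of $G$ are abelian, then $G$ has index at most $2$ in a sharply $3$-transitive group, so that $|G|\ge n(n-1)(n-2)/2$.
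\end{theorem}

\section{Reduction to the non-affine actions}\label{sec:reduction}

From now on $C$ is as in Theorem~\ref{thm:main}, $\Omega$ is its set of coordinates, and $G=\PAut(C)$. Passing to the dual if necessary, we assume that $2\le k\le n/2$. Then $n\le2q-2$ by Lemma~\ref{lem:bound}. Having recorded this, we replace $C$ by its span over $\F$, which is a $G$-invariant MDS code of dimension $k$.

\begin{lemma}\label{lem:fixed}
A nonidentity element of $G$ fixes at most two points of $\Omega$.
\end{lemma}
\begin{proof}
By taking a power, it suffices to consider an element $g$ of prime order $r$; we allow $r=p$. Let $f$ be its number of fixed points. As $k\ge2$, any two coordinates are distinguished by a codeword, so $c^g\ne c$ for some $c\in C$. These two words agree on the fixed points, whence $f<k$. Thus $g$ moves more than $k$ points. Deleting the fixed points and applying Lemma~\ref{lem:eigen}, we get $\dim C^{\la g\ra}\le\lceil k/r\rceil$.

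Now take the $f$ cycles of $g$ of length $1$ and $\lfloor(k-f)/r\rfloor$ of its cycles of length $r$. They cover at most $k$ points, so by \eqref{eq:MDS} the coordinate sums over these cycles are independent linear forms on $C$. They all vanish on the image of the map $c\mapsto c^g-c$, whose codimension in $C$ is $\dim C^{\la g\ra}$. Therefore
\[
f+\frac{k-f-(r-1)}{r}\le f+\Big\lfloor\frac{k-f}{r}\Big\rfloor\le\Big\lceil\frac kr\Big\rceil\le\frac{k+r-1}{r}.
\]
The outer terms give $(r-1)f\le2(r-1)$, that is, $f\le2$.
\end{proof}

Fix distinct points $\alpha,\beta\in\Omega$, and let $H=G_{\alpha\beta}$ be the subgroup fixing both. By Lemma~\ref{lem:fixed}, all orbits of $H$ on $\Omega\setminus\{\alpha,\beta\}$ have size $|H|$. By the same lemma and Frobenius' theorem, $G_\alpha$ has a normal subgroup $K$ of order $n-1$ which is regular on $\Omega\setminus\{\alpha\}$. We now sum over $K$, a standard device in the study of permutation modules, cf.\ \cite{Mortimer}.

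\begin{lemma}\label{lem:char}
We have $p\mid n$ and $\one\in C$.
\end{lemma}
\begin{proof}
Let $c\in C$ have coordinate sum $s$. The codeword $u=\sum_{g\in K}c^g$ equals $(n-1)c(\alpha)$ at $\alpha$ and $s-c(\alpha)$ at every other point. If these two values were different, then $u-u^g$ would have weight $2$ for $g\in G\setminus G_\alpha$, whereas the minimum weight of $C$ is $n-k+1\ge3$. Hence $nc(\alpha)=s$. Applying this to the images of $c$ under $G$ gives $nc(\beta)=s$ as well. Choose $c$ with $c(\alpha)=1$ and $c(\beta)=0$. Then $n=s=0$ in $\F$, and $u=-\one$.
\end{proof}

We call $G$ \textit{affine} if it has a normal subgroup of order $n$. The last step in the next proof is the one used in \cite[Proposition~3.3]{DFV}.

\begin{proposition}\label{prop:affine}
If $G$ is affine, then $n$ divides $q$.
\end{proposition}
\begin{proof}
By $2$-transitivity, a normal subgroup of order $n$ is regular, and its nonidentity elements are conjugate under $G_\alpha$. They thus have the same order, so $n$ is a prime power by Cauchy's theorem. The prime is $p$ by Lemma~\ref{lem:char}, and $n<2q$ gives $n\mid q$.
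\end{proof}

\section{Non-affine actions}\label{sec:nonaffine}

It remains to prove the following result.

\begin{theorem}\label{thm:nonaffine}
If $G$ is not affine, then $(n,k)=(6,3)$.
\end{theorem}

Assume throughout this section that $G$ is not affine. By Theorem~\ref{thm:Feit}, $K$ is an $\ell$-group for some prime $\ell$, and $\ell\ne p$ since $p\mid n$. It is a Sylow subgroup of $G$, because $|G|=n(n-1)|H|$ and $|H|$ divides $n-2$. Put
\[
W=\{c\in C:c(\alpha)=0\},\qquad m=k-1.
\]
By \eqref{eq:MDS}, $W$ is a $G_\alpha$-invariant MDS code of dimension $m$ on $\Omega\setminus\{\alpha\}$. We have $1\le m<|K|/2$, so each eigenspace of $K$ in $W$ has dimension at most $1$ by Lemma~\ref{lem:eigen}. Moreover,
\begin{equation}\label{eq:floor}
\dim W^L=\lfloor m/|L|\rfloor\qquad\text{for every subgroup }L\le K.
\end{equation}
Indeed, Lemma~\ref{lem:eigen} applied to $W$ gives the lower bound. Since $C=W\oplus\F\one$, the same lemma applied to $C$ with $\alpha$ deleted gives $1+\dim W^L\le\lceil(m+1)/|L|\rceil=1+\lfloor m/|L|\rfloor$.

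\subsection{The subgroup $K$}
Our first count takes place in an affine plane of order $\ell$. A similar obstruction, for Gabor frames over noncyclic abelian groups, was found by Malikiosis \cite{Malikiosis}.

\begin{lemma}\label{lem:cyclic}
The group $K$ is cyclic.
\end{lemma}
\begin{proof}
Otherwise the $\ell$-group $K$ has a normal subgroup $R$ with $K/R\cong(\mathbb Z/\ell\mathbb Z)^2$. We first show that $W^R=0$.

Regard the group of linear characters of $K/R$ as an affine plane over $\F_\ell$, and let $S$ be the set of those that occur in $W^R$. Each of them occurs once, and the origin is not in $S$ because $W^K=0$ by \eqref{eq:floor}. A line of the plane consists of the characters with a given restriction $\mu$ to a subgroup $L$, where $R<L<K$, and it meets $S$ in $\dim W_\mu$ points. Put $a=\lfloor\ell m/|K|\rfloor$, so that $2a<\ell$. By Lemma~\ref{lem:eigen}, every line meets $S$ in $a$ or $a+1$ points. By \eqref{eq:floor}, each of the $\ell+1$ lines through the origin meets it in exactly $a$ points. Hence $|S|=(\ell+1)a$.

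Suppose that $a\ge1$. Then $|S|>\ell a$, so among $\ell$ parallel lines there is one with $a+1$ points of $S$. As $a+1\le2a<\ell$, this line has a point outside $S$. Counting along the $\ell+1$ lines through that point gives $|S|\ge(\ell+1)a+1$, a contradiction. So $a=0$ and $W^R=0$.

By \eqref{eq:floor}, we now have $1\le m<|R|$. Since $K$ is an $\ell$-group, it has a normal subgroup $N\le R$ with $|N|\le m<\ell|N|$. By \eqref{eq:floor}, the $K$-module $W^N$ is nonzero and has dimension less than $\ell$. The irreducible representations of $K$ over $\F$ have degrees that are powers of $\ell$, so $W^N$ contains an eigenvector of $K$. Let $L$ be the kernel of the corresponding linear character. Then $N\le L$ and $W^L\ne0$, so $|L|\le m<\ell|N|$ by \eqref{eq:floor}, and $L=N$. Thus $K/N$ embeds in $\F^\times$ and is cyclic. This is impossible, as it has $K/R$ as a quotient.
\end{proof}

\subsection{A codeword fixed by $H$}

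\begin{lemma}\label{lem:word}
We have $n=2k$, and there is a word $c\in C$ which takes each of the values $0$ and $1$ exactly $k-1$ times and has $c(\alpha),c(\beta)\notin\{0,1\}$.
\end{lemma}
\begin{proof}
As $K$ is abelian of order prime to $p$, the code $W$ is the direct sum of the eigenspaces of $K$, each of dimension at most $1$. An eigenvector in $W$ cannot vanish at $\beta$, since $K$ is transitive on $\Omega\setminus\{\alpha\}$. So the eigenvectors with value $1$ at $\beta$ form a basis of $W$. The group $H$ normalizes $K$ and fixes $\beta$, so it permutes this basis. The sum $c$ of the basis vectors is therefore fixed by $H$. It is not constant, being a nonzero word of $W$.

Since $\one\in C$, a nonconstant codeword takes each value at most $k-1$ times. As $c$ is constant on the orbits of $H$, we get $|H|\le k-1\le(n-2)/2$. On the other hand, $|H|\ge(n-2)/2$ by Lemma~\ref{lem:cyclic} and Theorem~\ref{thm:Feit}. Hence $n=2k$, and $\Omega\setminus\{\alpha,\beta\}$ consists of two $H$-orbits of size $k-1$. The value of $c$ on either orbit is then taken nowhere else. After subtracting a constant and scaling, these two values are $0$ and $1$.
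\end{proof}

The images of $c$ and $\one-c$ under $G$ are almost binary words, and they are far apart. The second moment argument behind Welch's bound \cite{Welch} shows that there is no room for them when $n>6$.

\begin{proof}[Proof of Theorem~\ref{thm:nonaffine}]
Let $c$ be as in Lemma~\ref{lem:word}, and put $P=\{\alpha,\beta\}$. Let $v\in\mathbb R^\Omega$ be the \emph{real} vector which is $1$ where $c=1$, is $-1$ where $c=0$, and is $0$ on $P$. Using the standard inner product of $\mathbb R^\Omega$, set
\[
E=\frac1{|G|}\sum_{g\in G}\la v,v^g\ra^2
 =\sum_{x,y\in\Omega}v(x)v(y)\cdot\frac1{|G|}\sum_{g\in G}v^g(x)v^g(y).
\]
We have $\sum_xv(x)=0$ and $\sum_xv(x)^2=n-2$, so $\sum_{x\ne y}v(x)v(y)=-(n-2)$. By $2$-transitivity, the inner average is $\frac{n-2}{n}$ if $x=y$ and $-\frac{n-2}{n(n-1)}$ otherwise. Therefore
\begin{equation}\label{eq:moment}
E=\frac{(n-2)^2}{n}+\frac{(n-2)^2}{n(n-1)}=\frac{(n-2)^2}{n-1}.
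\end{equation}

Next take $g\in G$ and put $i=|P^g\setminus P|$. If $i=0$, we use the trivial bound $|\la v,v^g\ra|\le n-2$. Suppose that $i\in\{1,2\}$. At a point of $P^g\setminus P$, the word $c^g$ has a value outside $\{0,1\}$ and $c$ does not. So $c^g$ is different from the codewords $c$ and $\one-c$, and it agrees with each of them in at most $k-1$ places. The sum $\la v,v^g\ra=\sum_xv(x)v^g(x)$ has exactly $2(k-1)-i$ nonzero terms. A term is $1$ only where $c^g$ agrees with $c$, and is $-1$ only where $c^g$ agrees with $\one-c$. Each sign thus occurs at most $k-1$ times, hence at least $k-1-i$ times, and so $|\la v,v^g\ra|\le i$.

As $g$ runs through $G$, the set $P^g$ runs equally often through all $2$-subsets of $\Omega$. The numbers of these subsets with $i=0,1,2$ are $1$, $2(n-2)$ and $\binom{n-2}{2}$. Hence
\[
E\le\frac{(n-2)^2+2(n-2)+4\binom{n-2}{2}}{\binom n2}=\frac6n\cdot\frac{(n-2)^2}{n-1}.
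\]
Comparison with \eqref{eq:moment} gives $n\le6$. Finally, $n=2k\ge4$, and the $2$-transitive groups $A_4$ and $S_4$ of degree $4$ are affine. So $(n,k)=(6,3)$.
\end{proof}

Proposition~\ref{prop:affine} and Theorem~\ref{thm:nonaffine} together prove Theorem~\ref{thm:main}.

\section{Conclusions}\label{sec:concluding}

Theorem~\ref{thm:main} gives Conjecture~\ref{conj:MDS} in every dimension for codes with a $2$-transitive permutation group. Indeed, if $(n,k)=(6,3)$, then $q\ge4$ by Lemma~\ref{lem:bound}, so $n\le q+1$ except in the permitted case $q=4$. The theorem also restricts the lengths below $q+1$, about which the conjecture says nothing.

The only substantial result that we quote beyond Frobenius' theorem is Theorem~\ref{thm:Feit}. Its proof rests on ordinary character theory and the nilpotency of Frobenius kernels, and we do not need the later determination of the groups that satisfy its hypotheses. We do not know whether the MDS property allows one to avoid it by an equally short argument. We have also not addressed the problem, raised in \cite{DFV}, of determining all the codes in the affine case. Lemma~\ref{lem:fixed} shows that only groups with trivial three-point stabilizers need to be considered there.

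\end{document}
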